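\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\nat}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of Evans' and Choquet's theorems\\ for polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

In classical potential theory, a compact polar set carries a finite measure
whose potential is infinite on it (G.C.\,Evans \cite{evans}). Every polar
$G_\delta$-set is the exact set of infinities of some potential (J.\,Deny
\cite{deny}), and the measure can be placed on the set itself (G.\,Choquet
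\cite{choquet}). W.\,Hansen and I.\,Netuka \cite{HN} extended these theorems to
all kernels with a local triangle property. This includes the Riesz kernels
$|x-y|^{\alpha-N}$, $2<\alpha<N$, for which the question had been raised in
\cite[p.\,407]{landkof}.

We give a shorter proof of their results, in the same generality. The measure
is built by a single rule: go through a countable dense subset of the polar
set, and put a suitable mass at each point where the potential of the masses
already placed is at most~$1$. An inequality for finite sums bounds the total
mass, and the other properties can be read off from the rule.

\medskip\noindent
{\bfseries ASSUMPTION.} {\sl The space $X$ is locally compact and has a
countable base, and $G\colon X\times X\to(0,\infty]$ is a Borel function with
the following properties.
\begin{itemize}
\item[\rm(1)] If $x\in X$, then $G(x,y)\to G(x,x)=\infty$ as $y\to x$, and
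$G(x,\cdot)$ is bounded on the complement of each neighborhood of $x$.
\item[\rm(2)] The space $X$ is covered by open sets $U$ on which $G$ has the
\emph{triangle property}: for some constant $C=C(U)$,
\begin{equation}\label{TP}
G(x,z)\wedge G(y,z)\le C\,G(x,y),\qquad x,y,z\in U.
\end{equation}
\end{itemize}}

Here $\wedge$ and $\vee$ stand for minimum and maximum. We write $\M(B)$ for the
finite positive Borel measures on $X$ carried by a Borel set $B$ (they are
Radon measures), $\|\mu\|$ for the total mass of $\mu$, and
\[
G\mu(x):=\int G(x,y)\,d\mu(y),\qquad
c^\ast(A):=\inf\{\|\mu\|\colon \mu\in\M(X),\ G\mu\ge1\text{ on }A\}.
\]
Summing measures of mass at most $2^{-n}$ in one direction and scaling in the
other, we see that
\begin{equation}\label{polar}
c^\ast(A)=0\iff G\mu=\infty\text{ on $A$ for some }\mu\in\M(X).
\end{equation}
Moreover, (1) implies that
\begin{equation}\label{off}
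G\mu(x)<\infty\quad\text{whenever $\mu\in\M(X)$ and $x\notin\supp\mu$.}
\end{equation}

The following three statements are the main results of \cite{HN}.

\begin{theorem}\label{evans-thm}
An $F_\sigma$-set $P\subset X$ satisfies $c^\ast(P)=0$ if and only if
$G\mu=\infty$ on $P$ for some $\mu\in\M(P)$.
\end{theorem}

\begin{corollary}\label{evans-cor}
Suppose that $P$ is the union of closed sets $A_m$, $m\in\nat$, that
$c^\ast(P)=0$, and that $P_0\subset P$ is a countable set meeting each $A_m$ in
a dense subset of $A_m$. Then $G\mu=\infty$ on $P$ for some $\mu\in\M(P_0)$.
\end{corollary}

\begin{theorem}\label{choquet-thm}
For a set $P\subset X$ with a countable dense subset $P_0$, these three
properties are equivalent:
\begin{itemize}
\item[\rm(i)] $c^\ast(P)=0$ and $P$ is a $G_\delta$-set.
\item[\rm(ii)] $P=\{G\mu=\infty\}$ for some $\mu\in\M(P)$.
\item[\rm(iii)] $P=\{G\mu=\infty\}$ for some $\mu\in\M(P_0)$.
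\end{itemize}
\end{theorem}

We shall prove them together, in the following form.

\begin{theorem}\label{main}
{\rm(a)} If $\mu\in\M(X)$, then $\{G\mu=\infty\}$ is a $G_\delta$-set.

{\rm(b)} Let $P\subset X$ with $c^\ast(P)=0$, let $P_0$ be a countable dense
subset of $P$, and let $Q$ be a $G_\delta$-set containing $P$. Then there is
$\nu\in\M(P_0)$ such that
\[
P\subset\{G\nu=\infty\}\subset Q.
\]
\end{theorem}

Indeed, (b) with $Q=X$ and (\ref{polar}) give Theorem \ref{evans-thm} and
Corollary \ref{evans-cor}. In Theorem \ref{choquet-thm}, the implication
(i)\,$\Rightarrow$\,(iii) is (b) with $Q=P$, (iii)\,$\Rightarrow$\,(ii) is
obvious, and (ii)\,$\Rightarrow$\,(i) follows from (a) and (\ref{polar}).

\begin{remarks}{\rm
1. The only earlier proof of Theorem \ref{choquet-thm} in this generality that
we know of is the one in \cite{HN}. It goes through six lemmas and uses a
metric sweeping of measures, an inductive removal of mass, Lusin's theorem, the
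Evans--Vasilesco continuity principle, weak$^\ast$ approximation and several
exhaustions. None of these is needed here. (For Theorem \ref{evans-thm} alone,
the sweeping argument of \cite{HN} is already short.)

What we keep from \cite{HN} is the frame: the passage to a metric, the final
summation, and the localization. Also, the statement of our Lemma \ref{greedy}
is essentially that of \cite[Lemma 2.7]{HN}, which follows \cite{choquet}. Our
contribution is its direct proof. No result of \cite{HN} or \cite{choquet} is
assumed.

2. The ingredients of that proof have well-known relatives. Bounding potentials
of point masses by means of their mutual energy belongs to the theory of the
transfinite diameter, which underlies Evans' theorem for compact sets (see
\cite{FN} for general kernels). Points are chosen one at a time, according to
the potential of their predecessors, in Leja sequences (see \cite{LS}). In
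Lemma \ref{mass} we use the usual passage from bounded energy to bounded
potential by discarding half of the mass, and the nearest point argument for
Ugaheri's weak maximum principle (cf.\ \cite[Lemma 4.1]{GV}). A threshold rule
followed by such a discarding step also occurs in wireless scheduling
\cite{HM}.
}\end{remarks}

\section{The case of a global triangle property}\label{global}

Suppose that (\ref{TP}) holds on all of $X$. Taking $z=x$ gives
$G(y,x)\le CG(x,y)$. So the symmetric function $\rho(x,y):=1/G(x,y)+1/G(y,x)$
is comparable to $1/G$, vanishes exactly on the diagonal, and satisfies
$\rho(x,y)\le K(\rho(x,z)+\rho(z,y))$ for some constant $K$. By the standard
metrization lemma \cite[Proposition 14.5]{heinonen}, any such quasi-metric lies
between two positive multiples of $d^\g$, for some metric $d$ and some $\g>0$.
By (1), $d$ induces the topology of $X$. Passing to a comparable kernel does
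not change the sets $\{G\mu=\infty\}$. Hence, throughout this section, we take
\[
G=d^{-\g}.
\]

Let $G_n:=G\wedge n$, $n\in\nat$. For $\mu\in\M(X)$, the functions $G_n\mu$ are
continuous and increase to $G\mu$. So the sets $\{G\mu>m\}$ are open, and
Theorem \ref{main}(a) follows.

By dominated convergence, $G\mu$ is finite and continuous off $\supp\mu$.
Splitting off finitely many atoms, we obtain the following.
\begin{itemize}
\item[$(\ast)$] {\sl Let $\nu\in\M(X)$ be carried by a countable set, and
suppose that some neighborhood of $x$ contains only finitely many atoms of
$\nu$. Then $G\nu\colon X\to[0,\infty]$ is continuous at $x$, and
$G\nu(x)<\infty$ unless $x$ is an atom of $\nu$.}
\end{itemize}

\subsection{An estimate for finitely many point masses}

Put $b:=2(1+2^{\g+2})$.

\begin{lemma}\label{mass}
Let $\mu\in\M(X)$ and $\lambda>0$. Let $x_1,\dots,x_k\in X$,
$n_1,\dots,n_k\in\nat$ and $a_j:=1/n_j$, and suppose that
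\[
\sum_{i<j}a_iG(x_j,x_i)\le1\quad\text{and}\quad G_{n_j}\mu(x_j)\ge\lambda,
\qquad 1\le j\le k.
\]
Then $a_1+\dots+a_k\le b\|\mu\|/\lambda$.
\end{lemma}

\begin{proof}
Let $a:=a_1+\dots+a_k$ and $s_j:=\sum_{i\ne j}a_iG(x_j,x_i)$. Since $G$ is
symmetric,
\[
\sum_j a_js_j=2\sum_j a_j\sum_{i<j}a_iG(x_j,x_i)\le 2a .
\]
Hence the set $I:=\{j\colon s_j\le4\}$ satisfies $\sum_{i\in I}a_i\ge a/2$.

Given $y\in X$, choose $j\in I$ for which $d(x_j,y)$ is smallest. For $i\in I$,
we then have $d(x_j,x_i)\le2d(x_i,y)$, that is,
$G(x_i,y)\le2^\g G(x_j,x_i)$. Using this for $i\ne j$, and $a_jG_{n_j}\le1$ for
the remaining term, we get
\[
\sum_{i\in I}a_iG_{n_i}(x_i,y)\le1+2^\g s_j\le b/2 .
\]
Integration with respect to $\mu$ yields
$\lambda a/2\le\sum_{i\in I}a_iG_{n_i}\mu(x_i)\le b\|\mu\|/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}

Let $P$, $P_0$ and $Q$ be as in the theorem.

\begin{lemma}\label{greedy}
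For every open set $U\supset P$ and every $\ve>0$, there is $\nu\in\M(P_0)$
such that
\begin{itemize}
\item[\rm(a)] $\|\nu\|\le\ve$, and $G\nu\le\ve$ on $X\setminus U$,
\item[\rm(b)] $G\nu\ge1$ on $P$,
\item[\rm(c)] $G\nu<\infty$ on $X\setminus P_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{polar}), there is $\mu\in\M(X)$ with $G\mu=\infty$ on $P$ and
$2b\|\mu\|\le\ve$. Define a continuous real function on $U$ by
\[
w(y):=1\vee d(y,X\setminus U)^{-\g}\qquad(w:=1\text{ if }U=X).
\]
List the points of $P_0$ as $x_1,x_2,\dots$, in any order and without
repetition. Since $G\mu(x_j)=\infty$, there is a \emph{smallest} $n_j\in\nat$
such that
\[
G_{n_j}\mu(x_j)>w(x_j)^2 .
\]
We define $\nu:=\sum_j a_j\delta_{x_j}$, where, recursively,
\begin{equation}\label{rule}
a_j:=\begin{cases}
1/n_j&\text{if }\sum_{i<j}a_iG(x_j,x_i)\le1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

(a) Let $t>0$. Any finitely many atoms of $\nu$ in $\{w>t\}$, taken in their
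given order, satisfy the hypotheses of Lemma \ref{mass} with
$\lambda=(1\vee t)^2$. Therefore $\nu(\{w>t\})\le b\|\mu\|(1\vee t)^{-2}$, and
\[
\int w\,d\nu=\int_0^\infty\nu(\{w>t\})\,dt\le2b\|\mu\|\le\ve .
\]
This proves (a), because on $U$ we have $w\ge1$, and $w\ge G(x,\cdot)$ for
every $x\notin U$.

(b) We have $G\nu>1$ on $P_0$: if $a_j>0$, then $G\nu(x_j)=\infty$, and if
$a_j=0$, then $G\nu(x_j)>1$ by (\ref{rule}). Now let $x\in P$. For some
$n\in\nat$, the open set $\{y\in U\colon G_n\mu(y)>w(y)^2\}$ contains $x$. By
the minimality of the numbers $n_j$, every atom of $\nu$ in this set has mass
at least $1/n$, so there are only finitely many of them. By $(\ast)$, $G\nu$ is
continuous at $x$. Since $x\in\overline{P_0}$, we conclude that $G\nu(x)\ge1$.

(c) Suppose that $G\nu(x)=\infty$. Then $G\sigma(x)>1$ for some partial sum
$\sigma=\sum_{i\le k}a_i\delta_{x_i}$. By (\ref{rule}), the open neighborhood
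$\{G\sigma>1\}$ of $x$ contains no atom $x_j$ with $j>k$. So, by $(\ast)$, $x$
is an atom of $\nu$, and hence $x\in P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Choose open sets $U_m$ decreasing to $Q$, let $\nu_m$ be given by Lemma
\ref{greedy} for $U_m$ and $\ve=2^{-m}$, and put
$\nu:=\sum_m\nu_m\in\M(P_0)$. By (b), $G\nu=\infty$ on $P$. If $x\notin Q$,
then every term $G\nu_m(x)$ is finite, by (c), and $G\nu_m(x)\le2^{-m}$ for
all large $m$, by (a). Thus $G\nu(x)<\infty$.
\end{proof}

\section{The general case}

Since $X$ is locally compact with countable base, (2) provides a countable,
locally finite open covering $(V_k)$ of $X$ such that each $\overline{V_k}$
lies in an open set $X_k$ on which $G$ has the triangle property. Section
\ref{global} applies to each of the spaces $X_k$. By (\ref{off}), for every
$\mu\in\M(X)$,
\begin{equation}\label{local}
X_k\cap\{G\mu=\infty\}=X_k\cap\{G(1_{X_k}\mu)=\infty\}.
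\end{equation}

a) By (\ref{local}) and Section \ref{global}, $X_k\cap\{G\mu<\infty\}$ is an
$F_\sigma$-set in $X_k$. It is also one in $X$, because open subsets of $X$ are
$F_\sigma$-sets. Taking the union over $k$, we obtain Theorem \ref{main}(a).

b) Let $P$, $P_0$ and $Q$ be as in Theorem \ref{main}(b). By (\ref{polar}) and
(\ref{local}), the set $P\cap V_k$ has capacity zero in the space $X_k$, and
$P_0\cap V_k$ is dense in it. So Section~\ref{global} gives
$\nu_k\in\M(P_0\cap V_k)$ such that $G\nu_k=\infty$ on $P\cap V_k$ and
$G\nu_k<\infty$ on $X_k\setminus Q$. Since
$\supp\nu_k\subset\overline{V_k}\subset X_k$, (\ref{off}) shows that
$G\nu_k<\infty$ on all of $X\setminus Q$. After scaling, we may suppose that
$\|\nu_k\|\le2^{-k}$.

Then $\nu:=\sum_k\nu_k$ belongs to $\M(P_0)$, and $G\nu=\infty$ on $P$. Let
$x\notin Q$, and choose a neighborhood of $x$ which meets only finitely many of
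the sets $V_k$. Each of the corresponding measures $\nu_k$ has finite potential
at $x$, and so does the sum of all the others, by (\ref{off}). Hence
$G\nu(x)<\infty$. This finishes the proof of Theorem \ref{main}, and with it
the proofs of Theorem \ref{evans-thm}, Corollary \ref{evans-cor} and Theorem
\ref{choquet-thm}.\qed

\end{document}
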